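# A short proof of the Stolz–Teichner trace pairing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolz and Teichner constructed a trace pairing for thick morphisms in a monoidal category. Their main theorem says that it is functorial, symmetric, bilinear and, in a balanced category, multiplicative. We prove this theorem in full by a few equational computations, without thickened morphisms, braid isotopies or the coherence theorem for braided categories. We also examine their companion theorem comparing categorical and classical traces. Its dualizable case follows at once. Its locally convex case holds for Fréchet spaces, but two counterexamples show that it is false in the stated generality.

## 1. Statement and background

Let $\mathsf C$ be a monoidal category with unit $I$ and *switching isomorphisms*, that is, natural isomorphisms $s_{A,B}\colon A\otimes B\to B\otimes A$ subject to no further axioms. As in [ST], we suppress associators and unit constraints. We write $AB$ for the object $A\otimes B$. Juxtaposition of morphisms always means composition.

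Given objects $A,B$ and morphisms $t\colon I\to AB$ and $b\colon BA\to I$, put
$$\langle b,t\rangle=b\,s_{A,B}\,t\in\mathsf C(I,I).$$

A *presentation* of $f\colon X\to Y$ is a triple $(Z,t,b)$ with
$$t\colon I\to YZ,\qquad b\colon ZX\to I,\qquad f=(1_Y\otimes b)(t\otimes 1_X).$$
A morphism is *thick* if it has a presentation. An object $X$ has the *trace property* if, for each thick $f\colon X\to X$, all presentations give the same value $\langle b,t\rangle$. This value is then the *categorical trace* $\operatorname{tr}(f)$.

For thick $f\colon X\to Y$ and $g\colon Y\to X$, choose a presentation $(Z,t,b)$ of $f$ and define the *trace pairing*
$$\operatorname{tr}(f,g)=\langle b(1_Z\otimes g),\,t\rangle. \tag{1}$$
These are the definitions of [ST], written for triples instead of equivalence classes of triples.

**Theorem 1** ([ST, Theorem 1.10]). *The pairing (1) is independent of the presentation. It is preserved by strong monoidal functors compatible with $s$. Moreover:*

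1. *$\operatorname{tr}(f,g)=\operatorname{tr}(g,f)$. This value is $\operatorname{tr}(fg)$ if $Y$ has the trace property, and $\operatorname{tr}(gf)$ if $X$ has it.*
2. *If $\mathsf C$ is additive and $\otimes$ distributes over finite direct sums, then the thick morphisms $X\to Y$ form a subgroup of $\mathsf C(X,Y)$, and the pairing is bilinear.*
3. *Tensor products of thick morphisms are thick. If $\mathsf C$ is balanced, with braiding $c$, twist $\theta$ and $s_{A,B}=(1_B\otimes\theta_A)c_{A,B}$, then*
$$\operatorname{tr}(f_1\otimes f_2,\,g_1\otimes g_2)=\operatorname{tr}(f_1,g_1)\operatorname{tr}(f_2,g_2)$$
*for all thick $f_i\colon X_i\to Y_i$ and $g_i\colon Y_i\to X_i$.*

Symmetric monoidal categories are the case $\theta=1$ of part 3.

### Previous work

The only proof I know in this generality is the original one [ST, §§3 and 5]. It has three stages.

- It constructs equivalence classes of triples, called thickened morphisms, and shows that the underlying morphism, the trace and composition descend to them.
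- For bilinearity, it makes these classes into an abelian group and checks additivity of those three operations.
- For multiplicativity, it defines a tensor product of classes using an overcrossing and an undercrossing. It then carries out two isotopy computations, justified by a crossing lemma and the Joyal–Street coherence theorem [JS].

Traces of dualizable objects in balanced categories are treated in [JSV]. Nuclear morphisms in symmetric closed categories were studied by Rowe and by Higgs and Rowe; see [ABP, §5] for an account that includes their traces.

### What is new

The proof below needs none of these constructions. Bilinearity follows from symmetry, because (1) is visibly additive in $g$. For multiplicativity, we *nest* one presentation inside the other, which creates no crossings. The product formula then follows from naturality and the single identity
$$s_{AB,C}=s_{B,CA}\,s_{A,BC}. \tag{C}$$
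It says that moving $AB$ to the back is the same as moving first $A$ and then $B$. Thus we prove slightly more than Theorem 1: **multiplicativity holds whenever (C) holds, with no braiding assumed.**

Several ingredients have precedents. The morphism $h$ in Step 1 is taken from [ST, §3.1]. Up to orientation, (C) is the hexagon axiom for Ponto's shadows [PS] and the axiom for the traciators of [HPT], who also relate it to braidings and twists in the pivotal setting. Nesting is the usual way to compose dual pairs, and Step 4 is modelled on the composition formula for bicategorical traces of dualizable 1-cells [PS]. The point here is that this computation needs neither duals nor the relation $s^2=1$ satisfied by shadows. No result of these papers is used.

Section 2 is the entire proof of Theorem 1. Section 3 concerns the companion theorem and is not needed for it.

## 2. Proof of Theorem 1

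We use the interchange law $(\alpha'\otimes\beta')(\alpha\otimes\beta)=\alpha'\alpha\otimes\beta'\beta$ freely. In particular, it makes $\mathsf C(I,I)$ commutative. Naturality of $s$ gives
$$\langle b,(\alpha\otimes\beta)t\rangle=\langle b(\beta\otimes\alpha),t\rangle. \tag{N}$$

### Step 1. Independence and symmetry

Let $(Z,t,b)$ present $f$ and let $(W,u,d)$ present $g$. Put
$$h=(b\otimes1_W)(1_Z\otimes u)\colon Z\to W.$$
By interchange,
$$\begin{aligned}
b(1_Z\otimes g)&=(b\otimes d)(1_Z\otimes u\otimes1_Y)=d(h\otimes1_Y),\\
(1_Y\otimes h)t&=(1_Y\otimes b\otimes1_W)(t\otimes u)=(f\otimes1_W)u.
\end{aligned}$$
Together with two uses of (N), this gives
$$\langle b(1\otimes g),t\rangle
=\langle d(h\otimes1),t\rangle
=\langle d,(1\otimes h)t\rangle
=\langle d,(f\otimes1)u\rangle
=\langle d(1\otimes f),u\rangle .$$
The last expression does not involve $(Z,t,b)$, so (1) is independent of the presentation. It is also the definition of $\operatorname{tr}(g,f)$, so the pairing is symmetric.

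The triple $(Z,t,b(1\otimes g))$ presents $fg$. Hence $\operatorname{tr}(f,g)=\operatorname{tr}(fg)$ if $Y$ has the trace property. The statement for $X$ follows by symmetry.

### Step 2. Functoriality

Let $F$ be a monoidal functor with structure isomorphisms $\mu\colon FA\otimes FB\to F(AB)$ and $\mu_0\colon I\to FI$, such that $F(s)\mu=\mu s$. Applying $F$ to a presentation of $f$ gives the presentation
$$\bigl(FZ,\ \mu^{-1}F(t)\mu_0,\ \mu_0^{-1}F(b)\mu\bigr)$$
of $Ff$. Substitute it into (1) and use $\mu(1\otimes Fg)s\mu^{-1}=F((1\otimes g)s)$. The result is
$$\operatorname{tr}(Ff,Fg)=\mu_0^{-1}F(\operatorname{tr}(f,g))\mu_0 .$$

### Step 3. Bilinearity

A functor between additive categories that preserves finite direct sums is additive. Under the hypotheses of part 2, both composition and $\otimes$ are therefore biadditive.

The triple $(I,0,0)$ presents $0$. Suppose $(Z,t,b)$ and $(Z',t',b')$ present $f,f'\colon X\to Y$, and let $i,i',p,p'$ be the injections and projections of $Z\oplus Z'$. Then
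$$\bigl(Z\oplus Z',\ (1\otimes i)t+(1\otimes i')t',\ b(p\otimes1)-b'(p'\otimes1)\bigr)$$
presents $f-f'$, because the cross terms contain $pi'=0$ or $p'i=0$. So the thick morphisms form a subgroup.

Formula (1) is additive in $g$. By symmetry, the pairing is also additive in $f$.

### Step 4. Multiplicativity, assuming (C)

Let $(Z_i,t_i,b_i)$ present $f_i$. Nest the two presentations:
$$\begin{aligned}
t&=(1_{Y_1}\otimes t_2\otimes1_{Z_1})\,t_1\colon\ I\to Y_1Y_2Z_2Z_1,\\
b&=b_2\,(1_{Z_2}\otimes b_1\otimes1_{X_2})\colon\ Z_2Z_1X_1X_2\to I.
\end{aligned}$$
For any $a\colon A\to I$, interchange gives
$$(1_{Y_2Z_2}\otimes a)(t_2\otimes1_A)=t_2\otimes a=t_2\,a. \tag{2}$$
Taking $a=b_1$, we find
$$\begin{aligned}
(1\otimes b)(t\otimes1)
&=(1_{Y_1Y_2}\otimes b_2)(1_{Y_1}\otimes t_2b_1\otimes1_{X_2})(t_1\otimes1_{X_1X_2})\\
&=(1_{Y_1}\otimes f_2)(f_1\otimes1_{X_2}).
\end{aligned}$$
So $(Z_2Z_1,t,b)$ presents $f_1\otimes f_2$. This much holds in any monoidal category.

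Put $a_i=b_i(1\otimes g_i)\colon Z_iY_i\to I$. Then $b(1\otimes g_1\otimes g_2)=a_2(1_{Z_2}\otimes a_1\otimes1_{Y_2})$, and
$$\begin{aligned}
&\operatorname{tr}(f_1\otimes f_2,\,g_1\otimes g_2)\\
&\quad=a_2\,(1_{Z_2}\otimes a_1\otimes1_{Y_2})\;s_{Y_2,\,Z_2Z_1Y_1}\;s_{Y_1,\,Y_2Z_2Z_1}\;(1_{Y_1}\otimes t_2\otimes1_{Z_1})\,t_1\\
&\quad=a_2\,s_{Y_2,Z_2}\;(1_{Y_2Z_2}\otimes a_1)(t_2\otimes1_{Z_1Y_1})\;s_{Y_1,Z_1}\,t_1\\
&\quad=(a_2\,s_{Y_2,Z_2}\,t_2)\,(a_1\,s_{Y_1,Z_1}\,t_1).
\end{aligned}$$
The first equality is (1) combined with (C). The second is naturality of $s$ in its second variable, applied to $1_{Z_2}\otimes a_1$ and to $t_2\otimes1_{Z_1}$. The third is (2). The last line is the product of $\operatorname{tr}(f_2,g_2)$ and $\operatorname{tr}(f_1,g_1)$, as required.

### Step 5. Balanced categories satisfy (C)

The natural isomorphisms $c$ and $\theta$ of a balanced category satisfy, by definition,
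$$\begin{aligned}
c_{A,BC}&=(1_B\otimes c_{A,C})(c_{A,B}\otimes1_C), &&\text{(B1)}\\
c_{AB,C}&=(c_{A,C}\otimes1_B)(1_A\otimes c_{B,C}), &&\text{(B2)}\\
\theta_{AB}&=c_{B,A}(\theta_B\otimes\theta_A)c_{A,B}. &&\text{(B3)}
\end{aligned}$$
By naturality, $s_{A,B}=(1\otimes\theta_A)c_{A,B}=c_{A,B}(\theta_A\otimes1)$. So (B3) says that $\theta_{AB}=s_{B,A}s_{A,B}$. Therefore
$$\begin{aligned}
s_{B,CA}\,s_{A,BC}
&=(1_C\otimes s_{B,A})(c_{B,C}\otimes1_A)(1_B\otimes c_{A,C})(s_{A,B}\otimes1_C) &&\text{by (B1), twice}\\
&=(1_C\otimes s_{B,A})\,c_{BA,C}\,(s_{A,B}\otimes1_C) &&\text{by (B2)}\\
&=(1_C\otimes s_{B,A}s_{A,B})\,c_{AB,C} &&\text{by naturality}\\
&=s_{AB,C} &&\text{by (B3).}
\end{aligned}$$
This completes the proof of Theorem 1. ∎

## 3. The comparison with classical traces

The companion theorem [ST, Theorem 1.7] first says that the categorical trace is well defined on objects with the trace property, which is the definition of that property. It then makes two comparisons.

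### 3.1. Dualizable objects

**Proposition 2** ([ST, Theorem 1.7(i)]). *If $X$ is dualizable, then $X$ has the trace property and every $f\colon X\to X$ is thick. Its categorical trace is the classical trace $\langle \mathrm{ev},(f\otimes1)\,\mathrm{coev}\rangle$.*

*Proof.* The triple $(X^\vee,\mathrm{coev},\mathrm{ev})$ presents $1_X$, so $(X^\vee,(f\otimes1)\,\mathrm{coev},\mathrm{ev})$ presents $f$. For any presentation $(Z,t,b)$ of $f$, Step 1 with $g=1_X$ gives $\langle b,t\rangle=\langle\mathrm{ev},(f\otimes1)\,\mathrm{coev}\rangle$. ∎

### 3.2. Locally convex spaces: what is true

Let $\mathsf{TV}$ be the category of complete Hausdorff locally convex complex vector spaces, with the completed projective tensor product $\otimes$ and the usual flip. We identify $t\colon\mathbb C\to Y\otimes Z$ with $t(1)$.

A map $f\colon X\to Y$ is *nuclear* if it factors through a nuclear map of Banach spaces. Equivalently,
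$$f=\sum_n\lambda_n\varphi_n(\cdot)\,y_n,\qquad \sum_n|\lambda_n|<\infty,\quad (\varphi_n)\subset X'\text{ equicontinuous},\quad y_n\to0. \tag{3}$$
For one direction, expand the map of Banach spaces in a series. For the other, factor $f$ through the diagonal map $(\lambda_n)\colon\ell^\infty\to\ell^1$.

A space $X$ has the *approximation property* (AP) if some net of continuous finite rank operators $P_\nu$ tends to $1_X$ uniformly on compact sets. The *classical trace* of a nuclear endomorphism $f$ is then $\lim_\nu\operatorname{Tr}(fP_\nu)$, where $\operatorname{Tr}$ is the finite rank trace.

Theorem 1.7(ii) of [ST] asserts that in $\mathsf{TV}$ thick is equivalent to nuclear, that AP implies the trace property, and that the two traces then agree. Its proof in [ST, §4.5] applies the following theorem to arbitrary spaces, although the theorem assumes metrizability.

> **Grothendieck's expansion** [Sch, III.6.4]. If $Y$ and $Z$ are Fréchet spaces, every element of $Y\otimes Z$ has the form $\sum_n\lambda_n\,y_n\otimes z_n$ with $\sum|\lambda_n|<\infty$, $y_n\to0$ and $z_n\to0$.

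The following version is correct. The limit argument in its proof is that of Litvinov [Li, Theorem 1].

**Proposition 3.** *Let $X,Y\in\mathsf{TV}$.*

*(a) Nuclear maps $X\to Y$ are thick. The converse holds if $Y$ is Fréchet.*

*(b) A Fréchet space with AP has the trace property.*

*(c) If $X$ has AP and the trace property, the categorical and classical traces of every nuclear endomorphism of $X$ agree.*

*Proof.* A series (3) gives a presentation with
$$Z=\ell^1,\qquad t=\sum\lambda_n\,y_n\otimes e_n,\qquad b(z\otimes x)=\sum z_n\varphi_n(x).$$

Conversely, let $Y$ be Fréchet and let $(Z,t,b)$ present $f$. There are continuous seminorms $q,r$ with $|b(z\otimes x)|\le q(z)r(x)$. Hence $b=b_0(\pi\otimes1)$, where $\pi\colon Z\to Z_q$ is the canonical map to the Banach space determined by $q$. Expand $(1\otimes\pi)t=\sum\lambda_n\,y_n\otimes z_n$ in $Y\otimes Z_q$. This gives (3) with $\varphi_n=b_0(z_n\otimes\cdot)$, proving (a).

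If $X=Y$, then in both constructions $\langle b,t\rangle=\sum\lambda_n\varphi_n(y_n)$. If $X$ also has AP, then
$$\operatorname{Tr}(fP_\nu)=\sum_n\lambda_n\varphi_n(P_\nu y_n)\longrightarrow\sum_n\lambda_n\varphi_n(y_n).$$
The equality is checked on rank one operators. The convergence holds because $\{y_n\}\cup\{0\}$ is compact and $(\varphi_n)$ is equicontinuous. The left side does not depend on the presentation, so (b) and (c) follow. ∎

### 3.3. Two counterexamples

The Fréchet hypothesis cannot be dropped from (a) or (b).

**Proposition 4.** *If $\Gamma$ is uncountable, the inclusion of $\ell^2(\Gamma)$ into the product space $\mathbb C^\Gamma$ is thick but not nuclear.*

*Proof.* Each continuous seminorm on $\mathbb C^\Gamma$ vanishes on all but finitely many $e_\gamma$. So the finite partial sums of $\sum_\gamma e_\gamma\otimes e_\gamma$ form a Cauchy net in $\mathbb C^\Gamma\otimes\ell^2(\Gamma)$. Its limit $t$, together with $b(z\otimes x)=\sum z_\gamma x_\gamma$, presents the inclusion.

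Any countable family of continuous functionals on $\ell^2(\Gamma)$ has a nonzero common kernel. Thus no map of the form (3) on this space is injective. ∎

**Proposition 5.** *There is a space $X\in\mathsf{TV}$ with AP whose zero endomorphism has a presentation with $\langle b,t\rangle=1$. In particular, $X$ does not have the trace property.*

Litvinov [Li, Theorem 2] has a related example for Fredholm operators in Grothendieck's sense, but his space is not complete.

*Proof.* Enflo [En] constructed a Banach space without AP. By Grothendieck's criterion [LT, Theorem 1.e.4], there are therefore a complex Banach space $E$ and an absolutely convergent sum $v=\sum x_n\otimes z_n\in E\otimes E'$ such that
$$\sum z_n(x_n)=1,\qquad \sum z_n(x)\,x_n=0\quad\text{for all }x\in E.$$
The second condition gives $\sum\varphi(x_n)z_n=0$ for every $\varphi\in E'$. Hence $(R\otimes1)v=0$ for every bounded finite rank operator $R$ on $E$.

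*The space.* Let $\mathcal H$ be the set of closed subspaces of finite codimension in $E$. Let $X$ be the vector space with basis $\{e_x:x\in E\setminus\{0\}\}$, and write $\xi_x$ for the coordinates of $\xi\in X$. Define a linear map $p\colon X\to E$ by $pe_x=x$. For $H\in\mathcal H$, let $X_H$ be the span of the $e_x$ with $x\in H$. Thus $p(X_H)=H$.

Call $w\colon E\setminus\{0\}\to[0,\infty)$ a *weight* if it vanishes on $H\setminus\{0\}$ for some $H\in\mathcal H$. Give $X$ the directed family of seminorms
$$r_w(\xi)=\|p\xi\|+\sum_x w(x)|\xi_x|.$$
By Baire's theorem in $E'$, for any countable set of nonzero vectors there is a $\varphi\in E'$ vanishing at none of them. So every countably supported nonnegative function is a weight. In particular, the coordinates are continuous and $X$ is Hausdorff.

*$X$ has AP.* If the supports of the elements of a set have infinite union, a suitable countably supported weight makes $r_w$ unbounded on that set. So every compact set lies in the span of finitely many $e_x$. The coordinate projection onto that span is continuous, has finite rank, and fixes the set pointwise.

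*$X$ is complete.* Let $(\xi^\nu)$ be a Cauchy net, with coordinatewise limit $(\xi_x)$. Passing to the limit in finite partial sums in the Cauchy condition gives
$$\sum_x w(x)|\xi^\nu_x-\xi_x|\to0\qquad\text{for every weight }w. \tag{4}$$
In particular, $\sum w(x)|\xi_x|<\infty$ for every countably supported $w$. This forces $\xi$ to have finite support, so $\xi\in X$.

The net $p\xi^\nu$ converges in norm to some $y\in E$. For $\varphi\in E'$, the function $|\varphi|$ is a weight, so (4) gives $\varphi(p\xi^\nu)\to\varphi(p\xi)$. Thus $y=p\xi$, and $\xi^\nu\to\xi$ in $X$.

*Lifting $v$.* Let $H\in\mathcal H$ and $\varepsilon>0$, and let $Q$ be a bounded projection of $E$ onto $H$. Since $1-Q$ has finite rank, $(Q\otimes1)v=v$. Apply $Q\otimes1$ to a long partial sum of $v$ and lift the result through $p$. This gives a finite tensor
$$t_{H,\varepsilon}\in X_H\otimes_{\rm alg}E',\qquad \|(p\otimes1)t_{H,\varepsilon}-v\|<\varepsilon .$$
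We claim that these tensors form a Cauchy net as $H$ and $\varepsilon$ decrease.

Fix a weight $w$ vanishing on $H_0\in\mathcal H$, and let $\|\cdot\|_w$ be the projective tensor seminorm determined by $r_w$ and the norm of $E'$. Let $S\colon E\to X_{H_0}$ be a bounded projection $Q_0$ onto $H_0$, followed by any linear section of $p\colon X_{H_0}\to H_0$. On $X_{H_0}$ we have $r_w=\|p(\cdot)\|$. Therefore
$$r_w(Sx)\le\|Q_0\|\,\|x\|\quad(x\in E),\qquad r_w(\xi-Sp\xi)=0\quad(\xi\in X_{H_0}).$$
For $H,H'\subset H_0$, the difference $\delta=t_{H,\varepsilon}-t_{H',\varepsilon'}$ lies in $X_{H_0}\otimes_{\rm alg}E'$. Hence
$$\|\delta\|_w=\|(Sp\otimes1)\delta\|_w\le\|Q_0\|\,\|(p\otimes1)\delta\|\le\|Q_0\|(\varepsilon+\varepsilon').$$
This proves the claim. The limit $t\in X\otimes E'$ satisfies $(p\otimes1)t=v$.

*The presentation.* Define the continuous functional $b$ on $E'\otimes X$ by $b(z\otimes\xi)=z(p\xi)$. Then $\langle b,t\rangle=\sum z_n(x_n)=1$.

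The endomorphism presented by $(E',t,b)$ sends $\xi$ to the limit of the vectors $(1\otimes b)(t_{H,\varepsilon}\otimes\xi)\in X_H$. Each $x\ne0$ eventually lies outside $H$, so every coordinate of this limit is zero. Thus $(E',t,b)$ presents the zero endomorphism. ∎

These counterexamples do not affect Theorem 1, or its application to field theories in [ST, §2], which uses only the trace pairing.
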